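\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the stochastic maximum principle\\ for SPDEs with dissipative drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the stochastic maximum principle of Fuhrman and Orrieri for reaction-diffusion equations with additive noise and a dissipative drift of polynomial growth, including existence and uniqueness for the adjoint backward SPDE. The proof rests on one Gronwall estimate for a deterministic linear equation and on Fubini's theorem. It uses no first variation equation, no approximation of the adjoint equation and no It\^o formula. It also gives moments of every order for the adjoint processes, under weaker assumptions on the semigroup.
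\end{abstract}

\section{Introduction}

Pontryagin's principle attaches an adjoint process to an optimal control and asserts that, at almost every time, the control minimizes the corresponding Hamiltonian. For stochastic equations in finite dimensions, early results are due to Kushner \cite{Ku} and Bismut (see \cite{Bi}), and the general form to Peng \cite{Pe}. Infinite dimensional systems were treated by Bensoussan \cite{Be}, by Hu and Peng \cite{HP90} and by many later authors, see for instance \cite{FHT}. These results need a Lipschitz drift, which rules out a cubic reaction term.

Fuhrman and Orrieri \cite{FO} removed this restriction for equations with additive noise,
\begin{equation}\label{state}
dX(t)=[AX(t)+F(X(t),u(t))]\,dt+B\,dW(t),\qquad X(0)=x_0,
\end{equation}
posed in the space $E=C(\bar{\mathcal O})$. Here $F$ is the Nemytskii operator of a real function $f$ which grows polynomially and whose derivative is bounded above. The set of control actions need not be convex, and the cost may involve the values of the state at single points. They prove two theorems. The first is the maximum principle, with an adjoint process $p$ in $H=L^2(\mathcal O)$ that may blow up at the final time. The second identifies $p$ through the unique solution $(p,q)$ of a backward SPDE (BSPDE). This equation is delicate because its data are measures and its coefficient $f'(X,u)$ is unbounded.

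The proof in \cite{FO} expands the state by means of the first variation equation, and defines $(p,q)$ by transposing an auxiliary linear SPDE. The BSPDE is solved by smoothing the data, taking Yosida approximations of $f$ and $A$, applying It\^o's formula and extracting a weak limit. Uniqueness takes three further passages to the limit. We know of no other proof of these two theorems. Related later work includes \cite{SW} on deterministic controls, \cite{SS} on McKean--Vlasov equations, and \cite{KMMS} on approximation by problems with Lipschitz drift. The theory of backward equations in \cite{LvN} concerns Lipschitz coefficients and UMD spaces, so it does not apply here.

Our purpose is to prove both theorems directly. The argument has three parts.
\begin{enumerate}
\item We solve the adjoint equation for each $\omega$ separately, with no martingale term. The solution has a bound in $E'$ that involves only the upper bound on $f'$. Inserting this bound once into the equation gives the estimate in $H$. The process $p$ is the conditional expectation of this solution.
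\item Fubini's theorem gives a duality identity for $p$. Applied to the exact difference of two trajectories, it yields the maximum principle. Applied to solutions of a linear equation, it yields uniqueness for the BSPDE.
\item Once $p$ is known, martingale representation gives a formula for $q$.
\end{enumerate}

Each of these devices has a history. The pathwise adjoint, followed by conditioning, goes back to Kushner \cite{Ku}. The closest use of it for SPDEs is by Stannat and Wessels \cite{SW}, who replace the BSPDE by a random backward PDE in a one-dimensional problem with quadratic cost and deterministic controls. Working with the exact increment of the cost is the method of Rozonoer \cite{Ro}; for deterministic semilinear parabolic equations compare \cite{RZ}. Our linear estimate adds a constant to the potential to make it nonnegative, as in monotone iteration \cite{Sa}. The formula for $q$ is that of Hu and Peng \cite{HP91}, see also \cite{LvN}. The functional setting, and the idea of proving uniqueness by testing against a forward equation, come from \cite{FO}. What we add is the observation that these tools handle the measure data and the unbounded coefficient as they stand, with no regularization.

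The paper is organized as follows. Section 2 contains the assumptions, the linear estimate and the solution of the state equation. The two theorems are stated in Section 3 and compared with those of \cite{FO}. Section 4 gives examples, which are not used in the proofs. Spike variations are treated in Section 5. Theorem \ref{thm1} is proved in Section 6, and Theorem \ref{thm2} in Section 7.

\section{Notation, assumptions and preliminaries}

Fix $T>0$ and a bounded open set $\mathcal O\subset\R^d$. We put $E=C(\bar{\mathcal O})$ and $H=L^2(\mathcal O)$, so that
\[ E\subset H\simeq H'\subset E', \]
and write $\la\cdot,\cdot\ra$ for all duality pairings. The symbols $\cL$ and $\cL_2$ stand for bounded and Hilbert--Schmidt operators. A function $c\in E$ acts on $E'$ by $\la c\mu,h\ra=\la\mu,ch\ra$. Multiplication by $c$ has norm at most $|c|_E$ in each of $E$, $H$ and $E'$.

For $E'$-valued maps, measurability and integrals are meant in the weak$^*$ sense. Since $E$ is separable, the norm of a measurable map is measurable, and so is its pairing with a measurable $E$-valued map. If its values lie in $H$, it is strongly measurable in $H$ by Pettis' theorem.

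Let $W$ be a cylindrical Wiener process in a separable Hilbert space $K$, defined on $(\Omega,\F,\mP)$. Let $(\F_t)$ be its augmented filtration, $\mathcal P$ the progressive $\sigma$-algebra and $\E_t=\E[\,\cdot\mid\F_t]$. The abbreviation ``a.e.'' refers to $\mP\otimes dt$. \emph{The letter $\Theta$ denotes a nonnegative random variable with finite moments of all orders.} It may change from line to line, but it does not depend on time or on the choice of a control.

\subsection{Assumptions on the equation and on the cost}

Let $U$ be a separable metric space and $\U$ the set of progressive $U$-valued processes. We minimize over $\U$ the functional
\[ J(u)=\E\int_0^T L(t,X^u(t),u(t))\,dt+\E\,G(X^u(T)), \]
where $X^u$ solves \eqref{state} with $F(x,v)(\xi)=f(x(\xi),v)$. If $u$ is a minimizer, $(u,X^u)$ is called an optimal pair.

\begin{hp}\label{hpS}
\begin{enumerate}
\item $A$ generates a strongly continuous semigroup $S$ on $H$, with $S(t)H\subset E$ for $t>0$. For some $C\ge0$ and $\lambda\in[0,1)$,
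\[ \|S(t)\|_{\cL(E)}\le1,\qquad \|S(t)\|_{\cL(H,E)}\le Ct^{-\lambda},\qquad t\in(0,T]. \]
\item $B\in\cL(K,H)$ satisfies $\int_0^T\|S(t)B\|^2_{\cL_2(K,H)}dt<\infty$, and $W_A(t)=\int_0^tS(t-s)B\,dW(s)$ has a version with paths in $C([0,T];E)$.
\item $x_0\in E$.
\end{enumerate}
\end{hp}

For $h\in H$ the map $t\mapsto S(t)h=S(\varepsilon)S(t-\varepsilon)h$ is continuous in $E$ on $(0,T]$. We write $S(t)^*\mu=\mu\circ S(t)$, whichever dual space $\mu$ belongs to. Then
\begin{equation}\label{Sstar}
\|S(t)^*\|_{\cL(E')}\le1,\qquad \|S(t)^*\|_{\cL(E',H)}\le Ct^{-\lambda},\qquad \sup_{t\le T}\|S(t)^*\|_{\cL(H)}<\infty .
\end{equation}

The next hypothesis only specifies a space for the process $q$. Such a space always exists, see Section \ref{exV}.

\begin{hp}\label{hpV}
$V$ is a Hilbert space, continuously embedded in $E$ and dense in $H$, such that $S(t)V\subset V$ and $\sup_{t\le T}\|S(t)\|_{\cL(V)}<\infty$.
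\end{hp}

We regard elements of $E'$ as elements of $V'$ by restriction. The map $H\to V'$ is injective with dense range, so $V'$ is separable. The semigroup $S^*$ is strongly continuous on $H$ and bounded on $V'$ for $t\le T$. Hence it is strongly continuous on $V'$.

\begin{hp}\label{hpL}
The function $L:\Omega\times[0,T]\times E\times U\to\R$ is $\mathcal P\otimes\mathcal B(E)\otimes\mathcal B(U)$-measurable, and $G:\Omega\times E\to\R$ is $\F_T\otimes\mathcal B(E)$-measurable with $\E|G(0)|<\infty$. Both are Fr\'echet differentiable in $x\in E$. For some $C,k\ge0$, almost surely and for all $t,x,v$,
\[ |L(t,x,v)|+|D_xL(t,x,v)|_{E'}+|D_xG(x)|_{E'}\le C(1+|x|_E^k). \]
\end{hp}

\begin{hp}\label{hpf}
The function $f:\R\times U\to\R$ is $C^1$ in its first variable, with derivative $f'$, and continuous in the second. For some $C,k,\beta\ge0$ and all $\sigma,v$,
\[ |f(\sigma,v)|+|f'(\sigma,v)|\le C(1+|\sigma|^k),\qquad f'(\sigma,v)\le\beta . \]
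\end{hp}

Since $f'(\cdot,v)$ is uniformly continuous on bounded sets, $F(\cdot,v)$ is Fr\'echet differentiable on $E$. Its derivative at $x$ is multiplication by $f'(x(\cdot),v)$. Hypotheses \ref{hpS}, \ref{hpL} and \ref{hpf} are in force from now on.

\subsection{A linear estimate}

Dissipativity is used only through the following deterministic lemma. The point is that the bound does not depend on the negative part of the potential.

\begin{lemma}\label{linear}
Let $(Z,R)$ be either $(E,S)$ or $(E',S^*)$. Let $h\in Z$, and let $c:[0,T]\to E$ and $\gamma:[0,T]\to Z$ be bounded and measurable, with $c(t)\le\beta$ on $\bar{\mathcal O}$ for all $t$. Then
\begin{equation}\label{lin}
y(t)=R(t)h+\int_0^tR(t-s)[c(s)y(s)+\gamma(s)]\,ds,\qquad t\in[0,T],
\end{equation}
has a unique bounded measurable solution $y:[0,T]\to Z$, and
\begin{equation}\label{linest}
\sup_{t\le T}|y(t)|_Z\le e^{\beta T}\Big(|h|_Z+\int_0^T|\gamma(s)|_Z\,ds\Big).
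\end{equation}
\end{lemma}

\begin{proof}
Put $N=\sup_t|c(t)|_E$. The $j$-th power of the operator $y\mapsto\int_0^\cdot R(\cdot-s)c(s)y(s)\,ds$ has norm at most $(NT)^j/j!$ for the supremum norm. So the Picard iterates converge uniformly to the unique solution.

Write $g=cy+\gamma$. For $s\le t$ we have $R(t-s)y(s)=R(t)h+\int_0^sR(t-\tau)g(\tau)\,d\tau$. Multiplying by $Ne^{Ns}$ and integrating in $s$ gives
\[ \int_0^tNe^{Ns}R(t-s)y(s)\,ds=(e^{Nt}-1)R(t)h+\int_0^t(e^{Nt}-e^{N\tau})R(t-\tau)g(\tau)\,d\tau, \]
which by \eqref{lin} can be rearranged as
\[ e^{Nt}y(t)=R(t)h+\int_0^te^{Ns}R(t-s)\big[(c(s)+N)y(s)+\gamma(s)\big]\,ds . \]
Now $0\le c(s)+N\le\beta+N$. Therefore $\varphi(t)=e^{Nt}|y(t)|_Z$ satisfies
\[ \varphi(t)\le|h|_Z+\int_0^t\big[(\beta+N)\varphi(s)+e^{Ns}|\gamma(s)|_Z\big]\,ds . \]
Gronwall's lemma gives $\varphi(t)\le e^{(\beta+N)t}\big(|h|_Z+\int_0^te^{-\beta s}|\gamma(s)|_Z\,ds\big)$. Dividing by $e^{Nt}$ proves \eqref{linest}.
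\end{proof}

We shall apply the lemma for each $\omega$ to random data. As the limit of the Picard iterates, $y$ is jointly measurable if the data are. It is progressive if $h$ is deterministic and $c,\gamma$ are progressive.

\subsection{The state equation}

A mild solution of \eqref{state} is a progressive $E$-valued process with bounded paths such that, almost surely,
\[ X(t)=S(t)x_0+\int_0^tS(t-s)F(X(s),u(s))\,ds+W_A(t),\qquad t\in[0,T]. \]
Its paths are then continuous on $(0,T]$, and also at $0$ if $S(t)x_0\to x_0$ in $E$. Well-posedness is classical (see \cite{DZ}), but it follows quickly from Lemma \ref{linear}, together with the two bounds we need.

\begin{prop}\label{propstate}
For each $u\in\U$ there is a unique mild solution $X^u$. For all $u,w\in\U$,
\begin{equation}\label{Xest}
\sup_{t\le T}|X^u(t)|_E\le\Theta,\qquad \sup_{t\le T}|X^w(t)-X^u(t)|_E\le\Theta\int_0^T1_{\{w(t)\ne u(t)\}}\,dt .
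\end{equation}
\end{prop}

\begin{proof}
For $x,z\in E$ and $v\in U$,
\[ F(x,v)-F(z,v)=c\,(x-z),\qquad\text{where}\quad c=\int_0^1f'(z+\theta(x-z),v)\,d\theta\le\beta . \]
Hence, if $X^u$ is a solution, $X^u-W_A$ solves an equation of the form \eqref{lin} with $h=x_0$ and $\gamma=F(W_A,u)$. Setting $W^*=\sup_t|W_A(t)|_E$ we obtain
\[ \sup_t|X^u(t)|_E\le\rho:=W^*+e^{\beta T}\big(|x_0|_E+CT(1+(W^*)^k)\big). \]
By Fernique's theorem \cite[Chapter 2]{DZ}, the norm of a Gaussian variable in a separable Banach space has all moments. This applies to $W_A$ in $C([0,T];E)$, so $\rho$ has all moments. Likewise $X^w-X^u$ solves an equation of the form \eqref{lin} with $h=0$ and $\gamma=F(X^u,w)-F(X^u,u)$. This gives the second bound, and uniqueness.

For existence, take bounded functions $\pi_j\in C^1(\R)$ with $0\le\pi_j'\le1$ and $\pi_j(\sigma)=\sigma$ on $[-j,j]$. The function $f(\pi_j(\sigma),v)$ is Lipschitz in $\sigma$, uniformly in $v$, and satisfies Hypothesis \ref{hpf} with the same constants. Picard iteration gives a progressive solution $X_j$ for this drift, and $\sup_t|X_j(t)|_E\le\rho$ by the above. For $j\ge\rho(\omega)$ the path $X_j(\omega)$ solves the original equation, so it does not depend on $j$. Put $X^u=\lim_jX_j$.
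\end{proof}

\section{Statement of the main results}

For the rest of the paper $(u,X)$ is an optimal pair. We set
\[ a(t)=f'(X(t),u(t))\in E,\qquad \ell(t)=D_xL(t,X(t),u(t))\in E',\qquad \zeta=D_xG(X(T))\in E'. \]
Being limits of difference quotients, $a$ and $\ell$ are progressive and $\zeta$ is $\F_T$-measurable. By the hypotheses and \eqref{Xest},
\begin{equation}\label{data}
a(t)\le\beta,\qquad |a(t)|_E+|\ell(t)|_{E'}+|\zeta|_{E'}\le\Theta .
\end{equation}
The Hamiltonian is $\cH(t,v,x,p)=L(t,x,v)+\la p,F(x,v)\ra$.

\begin{thm}\label{thm1}
Under Hypotheses \ref{hpS}, \ref{hpL} and \ref{hpf} there is a progressive $H$-valued process $p(t)$, $t\in[0,T)$, such that
\begin{equation}\label{pmom}
\E\Big(\int_0^T|p(t)|_H^2\,(T-t)^\lambda\,dt\Big)^m<\infty\qquad\text{for every }m\ge1
\end{equation}
and, for every $w\in\U$, in particular for every constant $w\equiv v\in U$,
\begin{equation}\label{smp}
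\cH(t,w(t),X(t),p(t))\ge\cH(t,u(t),X(t),p(t))\qquad\text{a.e.}
\end{equation}
One exceptional null set serves for all $v\in U$ if $L$ is continuous in $v$, or if $U$ is a Souslin space (for instance a Borel subset of a Polish space).
\end{thm}

The adjoint equation, in mild form, is
\begin{equation}\label{bspde}
p(t)=S(T-t)^*\zeta+\int_t^TS(s-t)^*[a(s)p(s)+\ell(s)]\,ds-\int_t^TS(s-t)^*q(s)\,dW(s).
\end{equation}
A \emph{mild solution} is a progressive pair $(p,q)$ with values in $H\times\cL_2(K,V')$ such that
\begin{equation}\label{class}
\E\Big(\int_0^T|p(t)|_H\,dt\Big)^r+\E\Big(\int_0^T\|q(t)\|^2_{\cL_2(K,V')}\,dt\Big)^{r/2}<\infty\qquad\text{for some }r>1
\end{equation}
and, for each $t\in[0,T)$, equality \eqref{bspde} holds in $V'$ almost surely. At $t=T$ the equation just prescribes $p(T)=\zeta$.

\begin{thm}\label{thm2}
In the setting of Theorem \ref{thm1}, let $V$ satisfy Hypothesis \ref{hpV}. Then \eqref{bspde} has a unique mild solution $(p,q)$. The process $p$ has all the properties in Theorem \ref{thm1}, and
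\begin{equation}\label{qmom}
\E\Big(\int_0^T\|q(t)\|^2_{\cL_2(K,V')}\,dt\Big)^m<\infty\qquad\text{for every }m\ge1 .
\end{equation}
\end{thm}

\begin{remark}
These are Theorems 3.1 and 3.2 of \cite{FO}, in a somewhat stronger form. (We refer throughout to the arXiv version.) There the semigroup is also analytic in $E$, and the moment bounds are stated for $1<m<2$. Both theorems of \cite{FO} require a space $V$ as in Hypothesis \ref{hpV} which is dense in $E$, and the second also requires $S(t)E\subset V$. Uniqueness is proved there in the class obtained from \eqref{class} on replacing $\int_0^T|p|_H\,dt$ by $(\int_0^T|p|_H^2(T-t)^\lambda dt)^{1/2}$. Since $\lambda<1$, that class is contained in ours by the Cauchy--Schwarz inequality.
\end{remark}

\begin{remark}
We have made explicit two points left implicit in \cite{FO}. The condition $\E|G(0)|<\infty$ only says that $J$ is finite. The other point is whether the null set in \eqref{smp} may depend on $v$. For merely measurable $L$ and an arbitrary separable metric space $U$, it must be allowed to: Section \ref{exnull} gives a counterexample to the uniform statement.
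\end{remark}

\section{Examples}

\subsection{The choice of $V$, and the Laplace operator}\label{exV}

Under Hypothesis \ref{hpS}, the domain $V=D(A)$ of the generator in $H$, with the graph norm, satisfies Hypothesis \ref{hpV}. Only the embedding in $E$ needs a proof. For $h\in D(A)$ we have $h=S(T)h-\int_0^TS(t)Ah\,dt$. The integral converges in $E$ because $\lambda<1$, so $h\in E$ and $|h|_E\le C'(|h|_H+|Ah|_H)$.

Let $A$ be the Dirichlet Laplacian on a $C^2$ domain, with $d\le3$. The heat kernel is nonnegative, continuous up to the boundary and dominated by the Gaussian kernel. So the first part of Hypothesis \ref{hpS} holds with $\lambda=d/4$. Conditions on $B$ that ensure the second part are discussed in \cite[Section 4]{FO}.

In this example it matters that $V$ need only be dense in $H$. For $\xi\in\partial\mathcal O$ we have $S(t)^*\delta_\xi=0$ for $t>0$, and strong continuity on $V'$ gives $\delta_\xi=0$ in $V'$. Thus every $V$ as in Hypothesis \ref{hpV} consists of functions vanishing on the boundary, and none is dense in $E$.

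\subsection{A cost for which the null set depends on $v$}\label{exnull}

Let $T=1$ and let $U\subset[0,1]$ be a Vitali set, which has inner measure zero and positive outer measure. Take $f=0$, $G=0$ and $L(t,x,v)=-1_{\{v=t\}}$. Hypotheses \ref{hpL} and \ref{hpf} hold. For $w\in\U$, the Borel function $t\mapsto\mP(w(t)=t)$ vanishes outside $U$, hence for almost every $t$. So $J\equiv0$, and a constant control $u\equiv v_0$ is optimal. Here $\cH=L$, whatever $p$ is. For each $t\in U\setminus\{v_0\}$, the action $v=t$ gives a strictly smaller Hamiltonian than $v_0$, and these times do not form a null set.

\section{Spike variations}

Let $\cI$ be the space of progressive $H$-valued processes $p$ with $\int_0^T|p(t)|_H\,dt\in L^r(\Omega)$ for some $r>1$. If $p\in\cI$, then $\Theta(1+|p|_H)$ is integrable on $\Omega\times[0,T]$ by H\"older's inequality.

We say that $p\in\cI$ satisfies the \emph{duality identity} if
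\begin{equation}\label{dual}
\E\int_0^T\la p,g\ra\,dt=\E\la\zeta,y(T)\ra+\E\int_0^T\la ap+\ell,y\ra\,dt,\qquad y(t):=\int_0^tS(t-s)g(s)\,ds,
\end{equation}
for every progressive $E$-valued $g$ such that $|g(t)|_E$ is bounded, uniformly in $t$, by a random variable with all moments. Such a $p$ is constructed in the next section. Here we show that it gives the expansion of the cost. Write
\[ \Delta(t,v)=\cH(t,v,X(t),p(t))-\cH(t,u(t),X(t),p(t)), \]
and note that $|\Delta(t,v)|\le\Theta(1+|p(t)|_H)$.

\begin{prop}\label{spike}
Let $p\in\cI$ satisfy \eqref{dual} and let $w\in\U$. For $n\ge1$ let $I_n\subset[0,T]$ be any interval of length $T/n$. Put $u_n=w$ on $I_n$ and $u_n=u$ elsewhere. Then
\[ J(u_n)-J(u)=\E\int_{I_n}\Delta(t,w(t))\,dt+o(1/n). \]
\end{prop}

\begin{proof}
Let $y_n=X^{u_n}-X$ and $g_n=F(X+y_n,u_n)-F(X,u)$. Then $y_n(t)=\int_0^tS(t-s)g_n(s)\,ds$, and \eqref{Xest} gives $|g_n(t)|_E\le\Theta$ and $|y_n(t)|_E\le\Theta/n$. By the definition of $\cH$,
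\[ L(t,X+y_n,u_n)-L(t,X,u)=\cH(t,u_n,X+y_n,p)-\cH(t,u,X,p)-\la p,g_n\ra . \]
We integrate, and apply \eqref{dual} to the last term. This gives the exact formula
\[ J(u_n)-J(u)=\E\int_{I_n}\Delta(t,w(t))\,dt+\E\int_0^Te_n(t)\,dt+\E\,e_n^G, \]
where
\begin{align*}
e_n(t)&=\cH(t,u_n,X+y_n,p)-\cH(t,u_n,X,p)-\la ap+\ell,y_n\ra,\\
e_n^G&=G(X(T)+y_n(T))-G(X(T))-\la\zeta,y_n(T)\ra .
\end{align*}
The mean value theorem and the growth assumptions give
\[ n|e_n(t)|\le\Theta(1+|p(t)|_H),\qquad n|e_n^G|\le\Theta . \]
These bounds are integrable and do not depend on $n$. As $I_n$ has length $T/n$, it follows that $n\,\E\int_{I_n}|e_n|\,dt\to0$.

Outside $I_n$ we have $u_n=u$, and $ap+\ell=D_x\cH(t,u,X,p)$. Hence $n\,e_n(t)1_{\{t\notin I_n\}}\to0$ a.e., by the definition of the Fr\'echet derivative and the bound $|y_n(t)|_E\le\Theta/n$. For the same reason $n\,e_n^G\to0$ almost surely. Dominated convergence concludes the proof.
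\end{proof}

\section{Proof of Theorem \ref{thm1}}

For a process $z$, not necessarily adapted, put
\[ \Phi_z(t)=S(T-t)^*\zeta+\int_t^TS(s-t)^*[a(s)z(s)+\ell(s)]\,ds . \]
We consider the equation
\begin{equation}\label{cond}
p(t)=\E_t\,\Phi_p(t)\quad\text{almost surely, for each }t\in[0,T).
\end{equation}

\begin{prop}\label{exist}
Equation \eqref{cond} has a solution $p\in\cI$ which satisfies \eqref{pmom} and
\begin{equation}\label{ppoint}
\|p(t)\|_{L^m(\Omega;H)}\le C_m(T-t)^{-\lambda},\qquad t\in[0,T),\ m\ge1 .
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{linear} in $E'$, for each $\omega$ and with time reversed. By \eqref{data} we obtain a jointly measurable process $z$ with $z=\Phi_z$ and $|z(t)|_{E'}\le\Theta$. Then also $|a(s)z(s)+\ell(s)|_{E'}\le\Theta$. The equation $z=\Phi_z$ and \eqref{Sstar} now show that $z(t)\in H$ for $t<T$, with
\[ |z(t)|_H\le\Theta\,(T-t)^{-\lambda}+\Theta\int_t^T(s-t)^{-\lambda}\,ds\le\Theta\,(T-t)^{-\lambda}. \]

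Let $p$ be a progressive process with $p(t)=\E_tz(t)$ almost surely for each $t<T$. For a real measurable process dominated by an integrable variable, such a version is given by the optional projection \cite[VI.43]{DM}; we apply this to the coordinates of $(T-t)^\lambda z(t)$ in an orthonormal basis of $H$. Jensen's inequality gives \eqref{ppoint}. By Minkowski's inequality,
\[ \Big\|\int_0^T|p|_H\,dt\Big\|_{L^m(\Omega)}+\Big\|\int_0^T|p|_H^2(T-t)^\lambda\,dt\Big\|_{L^m(\Omega)}\le(C_m+C_{2m}^2)\int_0^T(T-t)^{-\lambda}\,dt<\infty . \]
So $p\in\cI$ and \eqref{pmom} holds. Finally, $a(s)$ is $\F_s$-measurable, so $\E_t[a(s)z(s)]=\E_t[a(s)p(s)]$ for $t\le s<T$. Hence $p(t)=\E_t\Phi_z(t)=\E_t\Phi_p(t)$.
\end{proof}

\begin{lemma}\label{fubini}
Every solution $p\in\cI$ of \eqref{cond} satisfies the duality identity \eqref{dual}.
\end{lemma}

\begin{proof}
By \eqref{Sstar} and \eqref{data},
\[ |S(T-t)^*\zeta|_H+\int_t^T\big|S(s-t)^*[a(s)p(s)+\ell(s)]\big|_H\,ds\le\Theta\Big((T-t)^{-\lambda}+\int_0^T|p|_H\,ds\Big), \]
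so all the integrals below converge absolutely. Since $g(t)$ is $\F_t$-measurable, \eqref{cond} gives $\E\la p(t),g(t)\ra=\E\la\Phi_p(t),g(t)\ra$. Integrating in $t$ and exchanging the order of integration,
\begin{align*}
\E\int_0^T\la p,g\ra\,dt={}&\E\Big\la\zeta,\int_0^TS(T-t)g(t)\,dt\Big\ra\\
&+\E\int_0^T\Big\la a(s)p(s)+\ell(s),\int_0^sS(s-t)g(t)\,dt\Big\ra\,ds .
\end{align*}
This is \eqref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $p$ be the process of Proposition \ref{exist}, and let $w\in\U$. Replacing $w$ by $u$ on the progressive set where $\Delta(t,w(t))\ge0$, we may assume that $\Delta(t,w(t))\le0$ everywhere. We must then show that
\[ \delta:=-\E\int_0^T\Delta(t,w(t))\,dt\ge0 \]
is zero. Divide $[0,T]$ into $n$ equal intervals. One of them, say $I_n$, satisfies $\E\int_{I_n}\Delta(t,w(t))\,dt\le-\delta/n$. By optimality, Lemma \ref{fubini} and Proposition \ref{spike},
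\[ 0\le J(u_n)-J(u)\le-\delta/n+o(1/n). \]
Thus $\delta=0$, which proves \eqref{smp}.

It remains to choose the null set independently of $v$. If $L$ is continuous in $v$, so is $\Delta(t,v)$, by dominated convergence in $\mathcal O$. It is then enough to apply \eqref{smp} to a countable dense set of constant controls.

If $U$ is Souslin we use the measurable selection theorem \cite[Theorems III.22 and III.23]{CV}. It states that if $\mathcal M$ is complete for a finite measure and $D\in\mathcal M\otimes\mathcal B(U)$, then the projection $D_0$ of $D$ belongs to $\mathcal M$, and some $\mathcal M$-measurable map $w:D_0\to U$ has its graph in $D$. Take for $\mathcal M$ the $\mP\otimes dt$-completion of $\mathcal P$, take $D=\{(\omega,t,v):\Delta(t,v)<0\}$, and extend $w$ by $u$ outside $D_0$. Since $\mathcal B(U)$ is countably generated, $w$ agrees a.e.\ with an element of $\U$. By \eqref{smp}, $D_0$ is a null set.
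\end{proof}

\section{The adjoint equation and the proof of Theorem \ref{thm2}}

For $1<m<\infty$ put $\mathbb L^m=L^m(\Omega,\F_T;V')$. Let $\mathbb H^m$ be the Banach space of progressive processes in $L^m(\Omega;L^2(0,T;\cL_2(K,V')))$. We use the Burkholder--Davis--Gundy inequalities and the martingale representation theorem, in the following form: the map $q\mapsto\int_0^Tq\,dW$ is an isomorphism of $\mathbb H^m$ onto the space of elements of $\mathbb L^m$ with mean zero (see for example \cite[Theorem 3.5]{NVW}). Thus there is a bounded operator $M:\mathbb L^m\to\mathbb H^m$, consistent for different $m$, with
\[ \E_t\eta=\E\eta+\int_0^t(M\eta)(\tau)\,dW(\tau),\qquad \eta\in\mathbb L^m,\ t\in[0,T]. \]
Also, $\Sigma_tq=\int_t^TS(\tau-t)^*q(\tau)\,dW(\tau)$ defines a bounded operator $\Sigma_t:\mathbb H^m\to\mathbb L^m$, and $\E_t\Sigma_tq=0$. In this notation \eqref{bspde} reads
\begin{equation}\label{short}
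p(t)=\Phi_p(t)-\Sigma_tq .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
\textbf{Existence.} Let $p$ be the process of Proposition \ref{exist}, for which we proved Theorem \ref{thm1}. For $s\in[0,T]$ define $Q_s:\mathbb L^m\to\mathbb H^m$ by
\[ (Q_s\eta)(\tau)=1_{\{\tau<s\}}\,S(s-\tau)^*(M\eta)(\tau). \]
These operators are uniformly bounded. They are strongly continuous in $s$, by dominated convergence and the strong continuity of $S^*$ on $V'$. Clearly $\Sigma_tQ_s=0$ for $s\le t$. If $s>t$ and $\eta$ is $\F_s$-measurable, the semigroup law gives
\begin{equation}\label{SQ}
\Sigma_tQ_s\eta=S(s-t)^*\int_t^s(M\eta)(\tau)\,dW(\tau)=S(s-t)^*(\eta-\E_t\eta).
\end{equation}
The process $b=ap+\ell$ is progressive. By \eqref{data} and \eqref{ppoint}, it belongs to $L^1(0,T;\mathbb L^m)$ for every $m$. We may therefore define
\[ q=Q_T\zeta+\int_0^TQ_sb(s)\,ds, \]
where the Bochner integral converges in every $\mathbb H^m$. In particular \eqref{qmom} holds. The bounded operator $\Sigma_t$ commutes with the integral, so \eqref{SQ} and \eqref{cond} give, for $t<T$,
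\begin{align*}
\Sigma_tq&=S(T-t)^*(\zeta-\E_t\zeta)+\int_t^TS(s-t)^*\big(b(s)-\E_tb(s)\big)\,ds\\
&=\Phi_p(t)-\E_t\Phi_p(t)=\Phi_p(t)-p(t).
\end{align*}
This is \eqref{short}.

\medskip\noindent
\textbf{Uniqueness.} Let $(\bar p,\bar q)$ be any mild solution. Then $\bar p\in\cI$, and applying $\E_t$ to \eqref{short} shows that $\bar p$ solves \eqref{cond}. By Lemma \ref{fubini}, both $p$ and $\bar p$ satisfy \eqref{dual}. Subtracting,
\begin{equation}\label{diff}
\E\int_0^T\la p-\bar p,\,g-ay\ra\,dt=0
\end{equation}
for all $g$ and $y$ as in \eqref{dual}.

Fix $h\in E$ and put $\gamma(t)=h\operatorname{sgn}\la p(t)-\bar p(t),h\ra$. By Lemma \ref{linear} in $E$, there is a bounded progressive process $y$ with $y(t)=\int_0^tS(t-s)[a(s)y(s)+\gamma(s)]\,ds$. So $g=ay+\gamma$ is allowed in \eqref{diff}, and we get
\[ \E\int_0^T|\la p-\bar p,h\ra|\,dt=0 . \]
Letting $h$ run through a countable dense subset of $E$ gives $p=\bar p$ a.e. Hence $\Phi_p=\Phi_{\bar p}$. By \eqref{cond} and \eqref{short}, for every $t<T$ we have $p(t)=\bar p(t)$ and $\Sigma_t(q-\bar q)=0$ almost surely.

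The stochastic integral is injective on $\mathbb H^r$. So, for almost every $(\omega,\tau)$, we have $S(\tau-t)^*(q(\tau)-\bar q(\tau))=0$ for all rational $t\in[0,\tau)$. Letting $t\uparrow\tau$ and using strong continuity on $V'$, we conclude that $q=\bar q$ a.e.
\end{proof}

\end{document}
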